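\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Statistical Circular Symmetry along Lines and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a primitive self-similar tiling of the plane with infinitely many tile orientations. It is shown that the orientations become uniformly distributed along all large circles, and along every ray whose direction avoids a set of Hausdorff dimension zero. This set cannot be taken countable: for a suitable pinwheel tiling it is residual.
\end{abstract}

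\maketitle

\section{\bf Introduction}

This article deals with the orientations seen by an observer who walks through a substitution tiling. In the pinwheel tiling \cite{rad}, the orientations within a large supertile are almost uniformly distributed, cf.\ \cite{rad2}, \cite{mps}. Frettl\"oh \cite[Theorem 6.1]{fre} proved this \emph{statistical circular symmetry} for all primitive self-similar plane tilings with infinitely many orientations. Under finite local complexity, it was strengthened to unique ergodicity by Frettl\"oh and Richard \cite{fr}, and to mixing by Korfanty and Strungaru \cite{ks}.

These results average over two-dimensional regions or over the tiling space. Together with the ergodic theorem, mixing gives uniform distribution along a prescribed ray in almost every tiling. It says nothing about a prescribed tiling, or about all rays of one direction. In fact, a line which follows the side of a pinwheel supertile runs along tiles of boundedly many orientations.

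We show that such behaviour is very rare. In \emph{every} tiling covered by Frettl\"oh's theorem, the orientations are uniformly distributed along \emph{every} ray, apart from a set of directions of Hausdorff dimension zero (Theorem \ref{rays}). They are also uniformly distributed along expanding circles, uniformly in the centre and with no exceptional radii (Theorem \ref{curves}). In both cases each Fourier mode decays like a power of the length. Neither finite local complexity nor any condition on the angles or the tile boundaries is required. One might hope for only countably many exceptional directions, but this fails already for the pinwheel substitution (Theorem \ref{sharp}).

The closest results in method concern projections of self-similar measures, which are absolutely continuous outside a zero-dimensional set of directions \cite{ss}, \cite{ko}. Statements of that kind control almost all lines of a given direction, whereas we have to control all of them.

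Section \ref{sec:tilings} fixes the notation. Section \ref{sec:scs} defines statistical circular symmetry along paths and collects some estimates for projections. Sections \ref{sec:digits} and \ref{sec:itin} study the tiles of a supertile which are close to a line. The theorems are proved in Section \ref{sec:prop}.

\section{\bf Substitution Tilings} \label{sec:tilings}

We write $B_r(x)$ for a closed disc, $R_\alpha$ for the rotation through $\alpha$, and $e(y)=e^{2\pi\ii y}$. The \emph{prototiles} $T_1,\dots,T_m$ are compact sets, each the closure of its interior, placed and scaled so that $B_1(0)\subset T_i$. A \emph{tile} $T=R_\alpha T_i+x$ carries as labels its \emph{type} $i$, its \emph{orientation} $\alpha(T)=\alpha \bmod 2\pi$ and its \emph{reference point} $x_T=x$. The pair $(i,\alpha)$ is its \emph{class}.

A \emph{substitution} $\sigma$ with factor $\lambda>1$ dissects each $\lambda T_i$ into a finite set $\sigma(T_i)$ of tiles with disjoint interiors. It is extended by $\sigma(R_\alpha T_i+x)=R_\alpha\sigma(T_i)+\lambda x$. The patch $R_\alpha\sigma^n(T_i)+x$ is a \emph{supertile} of level $n$, class $(i,\alpha)$ and reference point $x$. Each of its tiles has one \emph{ancestor} supertile on each of the levels $0,\dots,n$.

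\begin{defi}
The space $\X_\sigma$ consists of the tilings of $\R^2$ all of whose finite patches occur in supertiles. The substitution is \emph{primitive} if all supertiles of some level contain all types. It is \emph{pinwheel-like} if some tiling in $\X_\sigma$ shows infinitely many orientations.
\end{defi}

\emph{From now on, $\sigma$ is primitive and pinwheel-like.} Reflections are covered by counting mirror images as separate prototiles. Indeed, the doubled substitution is either primitive, or its square splits into two primitive substitutions, and then each tiling belongs to one of them.

Logarithms and entropies are taken to the base $\lambda$. We write $X\lesssim Y$ for $X=O(Y)$. Fix $C_0$ such that $B_{C_0}(0)$ contains all prototiles. For $\Delta\ge1$, a \emph{$\Delta$-set} is a $1$-separated subset of $B_{C_0\Delta}(0)$. It has $O(\Delta^2)$ points, of which $O(\Delta)$ lie in any strip of width $1$.

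Let $A(h,\kappa)$ be the set of reference points of the tiles in the supertile of level $h$, class $\kappa$ and reference point $0$. This is a $\lambda^h$-set. Since rotations commute, only $n^{O(1)}$ classes occur, on all levels together, inside a supertile of level $n\ge2$.

For $t\in\Z$, let $f_{i,t}$ be the function which equals $e^{\ii t\alpha(T)}$ in the interior of each tile $T$ of type $i$, and $0$ elsewhere. Part (a) of the next lemma is standard. Part (b) is Frettl\"oh's theorem, with the rate that its proof provides.

\begin{lem} \label{basic}
{\rm (a)} There is $\beta>0$ such that the $\delta$-neighbourhood of $\partial T_i$ has area $O(\delta^\beta)$ for $\delta\le1$.

{\rm (b)} The mean of $f_{i,t}$ over a supertile of level $b$ is $c_{i,t}+O_t(\varrho_t^{\,b})$, where $\varrho_t<1$, $\sum_ic_{i,0}=1$, and $c_{i,t}=0$ for $t\neq0$.
\end{lem}

\begin{proof}
Let $M(t)_{ij}$ be the sum of $e^{\ii t\alpha(T)}$ over the tiles of type $j$ in $\sigma(T_i)$. Then $M(t)^h$ contains the corresponding sums for $\sigma^h$. The number of tiles in $\sigma^h(T_i)$ is comparable to $\lambda^{2h}$, so $M(0)$ has Perron eigenvalue $\lambda^2$.

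For large $h$, some tile of $\sigma^h(T_i)$ misses the boundary of $\lambda^hT_i$. The matrix counting only the tiles which meet the boundary therefore has spectral radius less than $\lambda^{2h}$. Hence $O(\lambda^{(2-\beta)lh})$ tiles of $\sigma^{lh}(T_i)$ meet the boundary, for some $\beta>0$. Rescaling gives (a). In particular, the vector $a$ of prototile areas satisfies $M(0)a=\lambda^2a$.

For $t=0$, (b) is Perron's theorem. For $t\ne0$, there are two tiles of equal type with different values of $e^{\ii t\alpha}$. By primitivity, all supertiles of some level $h$ contain such a pair. Thus $\sum_j|(M(t)^h)_{ij}|a_j<\lambda^{2h}a_i$ for all $i$, and $M(t)$ has spectral radius less than $\lambda^2$.
\end{proof}

\section{\bf Statistical circular symmetry along paths} \label{sec:scs}

Let $\langle f\rangle_\Gamma$ denote the mean of $f$ along a path $\Gamma$ with respect to arc length.

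\begin{defi}
A tiling has \emph{statistical circular symmetry along} a family of paths $\Gamma_R$ if $\langle f_{i,t}\rangle_{\Gamma_R}\to c_{i,t}$ as $R\to\infty$, for all $i$ and $t$. For a ray, the paths are its initial segments.
\end{defi}

By Weyl's criterion, this has the following meaning. For each interval $J\subset[0,2\pi[$, the proportion of the path which lies inside tiles of type $i$ with orientation in $J$ tends to $c_{i,0}|J|/2\pi$. The proportion on tile boundaries then tends to $0$.

A line is described by a unit normal $u\in S^1$ and an equation $x\cdot u=p$. Fix $0<s<1$; constants may depend on $\sigma$ and $s$. The \emph{content} $|E|_s$ of $E\subset S^1$ is the infimum of $\sum(\operatorname{diam}U_j)^s$ over all countable covers of $E$. A probability measure $\mu$ on $S^1$ \emph{has constant} $M$ if $\mu(B_r(u))\le Mr^s$ for all $u$ and $r$. By Frostman's lemma \cite[Theorem 8.8]{mat}, a Borel set $E$ of positive content carries such a measure with $M\lesssim1/|E|_s$.

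The first estimate is a standard form of the large sieve.

\begin{lem} \label{pairs}
For a finite family of reals $y_a$, let $G(r)=\sum_ae(ry_a)$. Let $P(w)$ be the number of pairs $(a,a')$ with $|y_a-y_{a'}|\le w$.

{\rm (a)} For any $z$, there are $O_C(P(w))$ pairs with $|y_a-y_{a'}-z|\le Cw$.

{\rm (b)} If $J$ is an interval of length $1/w$, then $\int_J|G|^2\lesssim P(w)/w\lesssim\int_{-1/w}^{1/w}|G|^2$.

{\rm (c)} If $|y_a|\lesssim Y$ and $Y\ge1$, then $\sum_J\sup_J|G|^2\lesssim YP(1)$. Here $J$ runs through the intervals $[l/Y,(l+1)/Y]$, $l\in\Z$, which meet a given unit interval.
\end{lem}

\begin{proof}
If $n_l$ of the numbers lie in $[lw,(l+1)w[$, then $P(w)$ is comparable to $\sum n_l^2$. So (a) follows from the Cauchy--Schwarz inequality.

For the first inequality in (b), integrate $|G|^2$ against a nonnegative majorant of $1_J$ of integral $O(1/w)$ whose Fourier transform is supported in $[-w,w]$. For the second, integrate against $\max(0,1-2w|r|)$. Its transform is nonnegative, and is $\gtrsim1/w$ on $[-w,w]$.

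The first inequality in (b) allows bounded coefficients, so it also applies to $G'/Y$. Now (c) follows from $\sup_J|G|^2\lesssim Y\int_J(|G|^2+|G'/Y|^2)$.
\end{proof}

The next estimate is a version of Falconer's argument for projections \cite{fal}. Put
\[ W(r)=|r|^s(1+|r|)^{-3}. \]

\begin{lem} \label{energy}
Let $A$ be a $\Delta$-set, let $F(\xi)=\sum_{a\in A}c_ae(a\cdot\xi)$, and let $\mu$ have constant $M$. Then
\[ \int_{S^1}\int_\R W(r)|F(ru)|^2\,dr\,d\mu(u)\lesssim M\Delta^{1-s}\sum_a|c_a|^2. \]
\end{lem}

\begin{proof}
Let $\nu$ be the image of $|r|^sdr\,d\mu(u)$ under $(r,u)\mapsto ru$. Distinguishing the cases $|\xi|\le2\delta$ and $|\xi|>2\delta$, one finds $\nu(B_\delta(\xi))\lesssim M\delta^{1+s}$. The frequencies of $F$ are $O(\Delta)$, so $|F|^2\lesssim|F|^2*\Delta^2(1+\Delta|\cdot|)^{-10}$. Therefore
\[ \int(1+|\xi|)^{-3}|F|^2\,d\nu\lesssim M\Delta^{1-s}\int_{\R^2}(1+|\xi|)^{-3}|F|^2\,d\xi . \]
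Since $A$ is $1$-separated, the integral of $|F|^2$ over any unit disc is $O(\sum|c_a|^2)$, by the majorant argument of Lemma \ref{pairs}(b). Summing over discs finishes the proof.
\end{proof}

Take all $c_a=1$, and call $u$ \emph{regular for} $A$ if $\int W(r)|F(ru)|^2dr\le\Delta^{3-s/2}$. Lemma \ref{energy}, applied to a Frostman measure on the remaining directions, gives
\begin{equation} \label{irreg}
\big|\{u : u\text{ is not regular for }A\}\big|_s\lesssim\Delta^{-s/2}.
\end{equation}
In a regular direction, the projection of $A$ remains well spread at scales somewhat below $1$.

\begin{lem} \label{regular}
Let $u$ be regular for the $\Delta$-set $A$, and let $w=\Delta^{-s/20}$.

{\rm (a)} $\int_J|F(ru)|^2dr\lesssim\Delta^3$ for every interval $J$ of length at most $\Delta^{s/6}$.

{\rm (b)} Call $a\in A$ \emph{crowded} if more than $C_1w\Delta$ points $a'\in A$ satisfy $|(a-a')\cdot u|\le2w$. For a suitable constant $C_1$, there are $O(\Delta^{2-3s/10})$ crowded points.
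\end{lem}

\begin{proof}
For $Y\ge1$, regularity gives $\int_{1\le|r|\le Y}|F(ru)|^2dr\lesssim Y^3\Delta^{3-s/2}$. The integral over $|r|\le1$ is $\lesssim P(1)\lesssim\Delta^3$. Thus (a) follows from Lemma \ref{pairs}(b).

Fix Schwartz functions $\varphi\ge1_{[-3,3]}$ and $\chi$, with $\hat\varphi$ supported in $[-1,1]$ and $\hat\chi=1$ on $[-1,1]$. Let $g(y)=w^{-1}\sum_a\varphi((y-a\cdot u)/w)$. Counting points in unit strips gives $|g*\chi|\le C_1\Delta/2$ for some $C_1$. By Plancherel's theorem, $\|g-g*\chi\|_2^2\lesssim w^{-3}\Delta^{3-s/2}$. So the set $\{g>C_1\Delta\}$ has measure $O(w^{-3}\Delta^{1-s/2})$. It contains the $w$-neighbourhood of $a\cdot u$ for every crowded $a$. Hence the crowded points lie in $O(w^{-4}\Delta^{1-s/2})$ unit strips, which proves (b).
\end{proof}

\section{\bf The digits of a tile} \label{sec:digits}

The following lemma says that a point which is well spread along a random line has a smaller entropy deficit than it has once the direction is known. It rests on a mixed norm bound of the kind studied in \cite{obe}.

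\begin{lem} \label{entropy}
Let $A$ be a $\lambda^K$-set. Let $(u,a)$ be a random element of $S^1\times A$ such that the law of $u$ has constant $M$, and let $q=\lfloor a\cdot u\rfloor$. Then
\[ 2K-H(a)\le(1-s)\big(2K-H(a\mid u)\big)+(1+s)\big(K-H(a\mid u,q)\big)+\log M+O(1). \]
\end{lem}

\begin{proof}
Let $c_x=\PP(a=x)^{1/2}$ and $\theta=2/(1-s)$. For $l\in\Z$, let $G_u(l)$ be the sum of the $c_x$ with $\lfloor x\cdot u\rfloor=l$. With $\varphi$ as above, $g_u(y)=\sum_xc_x\varphi(y-x\cdot u)$ is at least $G_u(\lfloor y\rfloor)$. The Sobolev inequality $\|g\|_\theta^2\lesssim\int|r|^s|\hat g(r)|^2dr$ and Lemma \ref{energy} yield
\[ \E\|G_u\|_{\ell^\theta}^2\lesssim M\lambda^{(1-s)K}. \]
Any random variable $z$ with finitely many values, and any $g\ge0$, satisfy $H(z)+\E\log g(z)\le\log\sum g$. Using this conditionally on $(u,q)$, and then on $u$, we obtain
\[ H(a\mid u,q)-\tfrac12H(a)\le\E\log G_u(q)\le\E\log\|G_u\|_{\ell^\theta}-\tfrac1\theta H(q\mid u). \]
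By Jensen's inequality,
\[ 2H(a\mid u,q)-H(a)+(1-s)H(q\mid u)\le(1-s)K+\log M+O(1). \]
Now insert $H(q\mid u)=H(a\mid u)-H(a\mid u,q)$.
\end{proof}

In this section and the next, we work in a supertile $\sigma^n(T_i)$. The level $n$ runs through the large multiples of a fixed integer, chosen so that all levels named below are integers. A statement holds \emph{for most} $u$ if there is $\eta>0$, independent of $n$, such that it fails only on a set of content at most $\lambda^{-\eta n}$. A \emph{$u$-strip} is a set $\{x : |x\cdot u-p|\le1\}$. A tile belongs to it if its reference point does.

Let $n=NK$, and let $x_b(T)$ be the reference point of the ancestor of $T$ on level $b$. The \emph{digits} of $T$ are the vectors
\[ a_j=\lambda^{-jK}\big(x_{jK}(T)-x_{(j+1)K}(T)\big),\qquad0\le j<N. \]
Thus $x_T=\sum\lambda^{jK}a_j$, and $a_j\in A(K,\kappa)$, where $\kappa$ is the class of the ancestor on level $(j+1)K$. Divide $S^1$ into $\lceil\lambda^{2K}\rceil$ equal arcs, and let $Q=Q(u)$ be the arc containing $u$.

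We now iterate Lemma \ref{entropy}. Averaging entropy over scales is an idea from \cite{hs}, and repeated gains of dimension through projections are used for unipotent flows in \cite{lmw}.

\begin{prop} \label{avoid}
For each $\gamma>0$ there are $N\ge2$ and $\eta>0$ with the following property. Let $n=NK$, and assign to each arc $Q$ a set $D(Q)$ of at most $\lambda^{(2-\gamma)K}$ vectors. Then, for most $u$, every $u$-strip contains at most $\lambda^{(1-\eta)n}$ tiles which have $\gamma N$ or more digits in $D(Q(u))$.
\end{prop}

\begin{proof}
Choose integers $Z\ge2$ and $I\ge1$, put $N=Z^I$, and then choose $\eta$, in such a way that
\begin{equation} \label{choice}
2(1-s)^I+(2/Z+3N\eta)/s<\gamma^2 .
\end{equation}
Suppose that the claim fails on a set of content greater than $\lambda^{-\eta n}$, for arbitrarily large $n$. Draw $u$ from a measure on this set with constant $O(\lambda^{\eta n})$. Then draw $T$ uniformly from the offending tiles of one offending $u$-strip. There are only finitely many sets of tiles, so this can be done measurably. We have $H(T\mid u)\ge(1-\eta)n$.

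For each $K\in\{n,n/Z,\dots,n/N\}$, form the digits and arcs belonging to $K$, and put
\[ d(K)=2-\frac1n\sum_jH(a_j\mid Q). \]
Fix such a $K$. Let $u^*$ be a copy of $u$ which lies in the same arc $Q$ and, given $Q$, is independent of $(u,T)$. Fix $j$. Let $S$ be the ancestor of $T$ on level $(j+1)K$, let $\kappa$ be its class, and let $q=\lfloor a_j\cdot u^*\rfloor$. Since $H(\kappa)=O(\log n)$,
\[ H(a_j\mid u^*,\kappa)\ge H(a_j\mid Q)-O(\log n). \]
Given $u$ and $S$, the strip determines $a_j\cdot u$ up to $O(1)$. Also $a_j\cdot(u-u^*)=O(1)$. So $q$ then has $O(1)$ possible values, and
\[ H(a_j\mid u^*,q,\kappa)\ge H(a_j\mid u,S)-O(1). \]
By the chain rule, the sum of $H(a_j\mid u,S)$ over $j$ equals $H(T\mid u)$.

Given $\kappa$, the law of $u^*$ has constant $O(\lambda^{\eta n}/\PP(\kappa))$. Apply Lemma \ref{entropy} conditionally on $\kappa$, average over $\kappa$, and sum over the at most $N$ values of $j$. This gives
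\[ 2-\frac1n\sum_jH(a_j)\le(1-s)d(K)+3N\eta+o(1). \]
Let $K>n/N$. Each digit for $K$ is a function of $Z$ consecutive digits for $K/Z$, and the arc for $K/Z$ has entropy at most $2K/Z+O(1)$. By subadditivity,
\[ d(K/Z)\le(1-s)d(K)+2/Z+3N\eta+o(1). \]
Since $d(n)\le2$, we find that $d(n/N)$ is at most the left side of \eqref{choice}, up to $o(1)$.

On the other hand, for $K=n/N$ each digit has at most $n^{O(1)}\lambda^{2K}$ values, so
\[ H(a_j\mid Q)\le2K-\gamma K\,\PP(a_j\in D(Q))+O(\log n). \]
These probabilities add up to at least $\gamma N$. Hence $d(n/N)\ge\gamma^2-o(1)$, contrary to \eqref{choice}.
\end{proof}

\section{\bf The itinerary of a tile} \label{sec:itin}

Let $k$ be a large constant dividing $n$. The \emph{itinerary} of a tile is the sequence $\kappa_0,\kappa_1,\dots,\kappa_{n/k}$ of the classes of its ancestors on the levels $0,k,\dots,n$. We write $X\lessapprox Y$ if $X\le k^{Cn/k}Y$ for all large $n$, where $C$ depends only on $\sigma$ and $s$. The number of itineraries is $\lessapprox1$.

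Let $\Pi(\kappa,u)$ be the number of pairs $a,a'\in A(k,\kappa)$ with $|(a-a')\cdot u|\le\lambda^{-k}$. Call $\kappa$ \emph{singular} for $u$ if $\Pi(\kappa,u)>k\lambda^{2k}$. An itinerary is \emph{typical} for $u$ if at most $C_2n/k^2$ of $\kappa_1,\dots,\kappa_{n/k}$ are singular. The constant $C_2$ is independent of $k$, and is fixed in the next proof.

\begin{lem} \label{typical}
For each $k$ there is $\eta>0$ such that, for most $u$, every $u$-strip contains at most $\lambda^{(1-\eta)n}$ tiles whose itinerary is not typical.
\end{lem}

\begin{proof}
We have
\[ \int_{S^1}\Pi(\kappa,u)\,du\lesssim\lambda^{2k}+\sum_{a\ne a'}\frac{\lambda^{-k}}{|a-a'|}\lesssim\lambda^{2k}. \]
So $(i,\alpha)$ can be singular only if $R_{-\alpha}u$ lies in a certain finite union of closed arcs of total length $O(1/k)$. Enlarge it to a finite union $U$ of open arcs of total length $O(1/k)$. Let $v$ be the midpoint of an arc $Q$, and \emph{mark} the tiles and supertiles with $R_{-\alpha}v\in U$. For large $K$, a supertile whose class is singular for some $u\in Q$ is marked.

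Majorise $1_U$ by a trigonometric polynomial of mean $O(1/k)$. By Lemma \ref{basic}(b), there is $h$ such that marked tiles fill a proportion at most $C/k$ of any supertile of level $hk$, for any $v$.

Choose a uniformly random point in a supertile of level $K$ and class $\kappa$, where $k$ divides $K$. For $1\le l\le K/k$, let $Y_l$ indicate that the supertile of level $lk$ containing the point is marked. For $l\le K/k-h$, the mean of $Y_l$, given the supertile of level $(l+h)k$, is at most $C/k$. Azuma's inequality, applied in each residue class modulo $h$, gives
\[ \PP\Big(\sum_lY_l>2CK/k^2\Big)\le\lambda^{-2\gamma K} \]
for some $\gamma=\gamma(k)\in\,]0,1/k]$ and all large $K$.

This event corresponds to $O(\lambda^{(2-2\gamma)K})$ elements of $A(K,\kappa)$. Let $D(Q)$ be their union over the $n^{O(1)}$ classes, and apply Proposition \ref{avoid}. If a tile has fewer than $\gamma N$ digits in $D(Q)$, then at most $2Cn/k^2+\gamma n/k$ of $\kappa_1,\dots,\kappa_{n/k}$ are singular. So $C_2=2C+1$ works.
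\end{proof}

Fix an itinerary. Let $A_l\subset A(k,\kappa_{l+1})$ consist of the reference points of the tiles of class $\kappa_l$. For multiples $b\le c$ of $k$, put
\[ X_{b,c}=\sum_{b\le lk<c}\lambda^{lk}A_l,\qquad\Phi_{b,c}(r)=\lambda^{-2(c-b)}\sum_{x\in X_{b,c}}e(r\,x\cdot u). \]
Different choices of summands belong to different supertiles of level $b$. Hence $\lambda^{-b}X_{b,c}$ is a $\lambda^{c-b}$-set, and $\Phi_{b',c}=\Phi_{b',b}\Phi_{b,c}$ for $b'\le b\le c$.

Such decompositions into convolutions appear in \cite{gssy}. The next proof uses two further known devices: the separation of even and odd digits, as for Bernoulli convolutions \cite{sol}, and pair counting along a sequence of rotated directions, as in \cite{nps}.

\begin{lem} \label{ell1}
If the itinerary is typical for $u$, then every measurable $g\ge0$ satisfies
\[ \int_\R W\,|\Phi_{0,b}|\,g\lessapprox\sup\Big\{\int_Jg : J\text{ an interval of length }\lambda^{-b}\Big\}. \]
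\end{lem}

\begin{proof}
Write $X_{0,b}=X'+X''$, where $X'$ collects the even indices $l$ and $X''$ the odd ones. Let $P'$ and $P''$ count the pairs in $X'$ and in $X''$ whose projections on $u$ differ by at most $1$.

Choose the summands of such a pair in decreasing order of $l$. The summands of index at most $l-2$ contribute $O(\lambda^{(l-1)k})$. So, for $l\ge1$, the earlier choices confine $(a_l-a_l')\cdot u$ to an interval of length $O(\lambda^{-k})$. By Lemma \ref{pairs}(a), there are $O(\Pi(\kappa_{l+1},u))$ choices of $a_l,a_l'\in A_l$. For $l=0$, and for singular classes, we use the trivial bound $O(\lambda^{4k})$. Altogether,
\[ P'P''\le(Ck\lambda^{2k})^{b/k}(C\lambda^{2k})^{1+C_2n/k^2}\lessapprox\lambda^{2b}. \]
Let $J$ run through the intervals of the grid of mesh $\lambda^{-b}$ which meet a unit interval. By Lemma \ref{pairs}(c) and the Cauchy--Schwarz inequality,
\[ \sum_J\sup_J|\Phi_{0,b}|\lesssim\lambda^{-2b}\lambda^b(P'P'')^{1/2}\lessapprox1. \]
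The claim follows, because the suprema of $W$ over the intervals $[l,l+1]$ are summable.
\end{proof}

The following proposition is the core of the article. It says that shifting a line sideways hardly changes a smoothed count of the tiles of a given class near it.

\begin{prop} \label{core}
There is $\eta\in\,]0,1[$ such that most $u$ have the following property. Let $\kappa$ be a class, $p\in\R$ and $L\ge1$. Let $\psi$ be supported in $[-L,L]$, with $\int\psi=0$ and $\|\psi\|_{C^3}\le1$. Then
\[ \Big|\sum_{T\in\sigma^n(T_i)\text{ of class }\kappa}\psi(x_T\cdot u-p)\Big|\lesssim L^2\lambda^{(1-\eta)n}. \]
\end{prop}

\begin{proof}
Take $N$ from Proposition \ref{avoid} with $\gamma=s/4$. Put $K=n/N$, $\Delta=\lambda^K$ and $w=\Delta^{-s/20}$. We will have $\eta\le1/N$. The sum is trivially $O(L\lambda^n)$, so we may assume $L\le\Delta$. Note that $|\hat\psi|\lesssim L^2W$. The constant $k$ is chosen at the end, and we may assume that it divides $K$.

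\emph{1. Discarding directions and tiles.} By \eqref{irreg}, most directions are regular for all sets $A(K,\kappa')$, where $\kappa'$ occurs in $\sigma^n(T_i)$. In each arc $Q$ containing such a direction, fix one, say $v$. Let $D(Q)$ consist of the points of these sets which are crowded for $v$. For the other arcs, let $D(Q)$ be empty. By Lemma \ref{regular}(b), $|D(Q)|\le\Delta^{2-s/4}$. For most $u$, the direction $v$ exists and $|u-v|\lesssim\Delta^{-2}$. Hence
\begin{equation} \label{sparse}
\#\{a'\in A(K,\kappa') : |(a-a')\cdot u|\le w\}\le C_1w\Delta\qquad\text{for }a\in A(K,\kappa')\setminus D(Q).
\end{equation}
Discard the tiles whose digits $a_1,\dots,a_{N-1}$ all lie in $D(Q)$, and those whose itinerary is not typical. By Proposition \ref{avoid} and Lemma \ref{typical}, for most $u$ they contribute $O(L\lambda^{(1-\eta')n})$, where $\eta'=\eta'(k)>0$.

We also require $u$ to be regular for all sets $\lambda^{-b}X_{b,c}$ with $c-b\ge sK/21$, for all itineraries. By \eqref{irreg}, this excludes content $\lessapprox\lambda^{-s^2K/42}$. So it holds for most $u$ if $k$ is large.

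\emph{2. A descent through the levels.} Fix a typical itinerary and $c=jK$, where $1\le j<N$. For multiples $b$ of $k$ with $0\le b\le c-sK/21$, put
\[ I(b)=\lambda^c\int W\,|\Phi_{0,b}|\,|\Phi_{b,c}|^2 . \]
Regularity for $X_{0,c}$ says that $I(0)\le\lambda^{-sc/2}\le\lambda^{-sK/2}$.

Let $0\le b-b'\le s(c-b)/6$. After rescaling, Lemma \ref{regular}(a) gives $\lambda^c\int_J|\Phi_{b,c}|^2\lesssim1$ for all intervals $J$ of length $\lambda^{-b'}$. Moreover,
\[ |\Phi_{0,b}|\,|\Phi_{b,c}|^2=|\Phi_{0,b'}|\,|\Phi_{b',c}|\,|\Phi_{b,c}|. \]
By the Cauchy--Schwarz inequality and Lemma \ref{ell1},
\[ I(b)^2\le I(b')\cdot\lambda^c\int W\,|\Phi_{0,b'}|\,|\Phi_{b,c}|^2\lessapprox I(b'). \]
Now fix $b$ with $sK/21\le c-b\le sK/20$, and apply this inequality repeatedly. In each step we can either multiply $c-b$ by at least $1+s/7$, or reach level $0$. Since $c\le NK$, the number of steps is bounded in terms of $s$ and $N$. Therefore
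\begin{equation} \label{gain}
I(b)\lessapprox\lambda^{-2\zeta n},\qquad\text{where $\zeta>0$ does not depend on $k$.}
\end{equation}

\emph{3. Summation.} Group the remaining tiles of class $\kappa$ by their itinerary, by the largest $j\ge1$ with $a_j\notin D(Q)$, and by their ancestor $S$ on level $c+K$, where $c=jK$. Below level $c$, only the itinerary restricts a group. So its reference points are exactly the points
\[ x_S+\lambda^ca+x,\qquad a\in A',\ x\in X_{0,c}, \]
for some $A'\subset A(K,\kappa')\setminus D(Q)$, where $\kappa'$ is the class of $S$.

Since $L\le\lambda^c$, only those $a$ in a strip of width $O(1)$ contribute. Delete the others, so that $|A'|\lesssim\Delta$. By \eqref{sparse}, $O(w\Delta^2)$ pairs in $A'$ have projections within distance $w$. Let $G(r)=\sum_{a\in A'}e(r\lambda^ca\cdot u)$. As $\lambda^{-b}\le1/(w\lambda^c)$, Lemmas \ref{pairs}(b) and \ref{ell1} give
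\[ \int W\,|\Phi_{0,b}|\,|G|^2\lessapprox\lambda^{-c}\Delta^2 . \]
By Fourier inversion, the Cauchy--Schwarz inequality and \eqref{gain}, the contribution of the group is at most
\[ \lambda^{2c}\int|\hat\psi|\,|\Phi_{0,b}|\,|\Phi_{b,c}|\,|G|\lessapprox L^2\lambda^{2c}\big(\lambda^{-c}I(b)\big)^{1/2}\big(\lambda^{-c}\Delta^2\big)^{1/2}\lessapprox L^2\lambda^{c+K-\zeta n}. \]
Only $O(\lambda^{n-c-K})$ supertiles $S$ are close enough to the line to contribute. Summing over $S$, over $j$ and over the itineraries, we obtain at most $k^{Cn/k}L^2\lambda^{(1-\zeta)n}$. Neither $C$ nor $\zeta$ depends on $k$. So we may choose $k$ with $k^{C/k}\le\lambda^{\zeta/2}$, which completes the proof.
\end{proof}

\section{\bf Lines and curves in the tilings} \label{sec:prop}

We first pass from supertiles to almost straight paths in a tiling.

\begin{prop} \label{segment}
For $0<s<1$ there are $\varepsilon>0$ and $\varepsilon_t>0$ $(t\in\Z)$ with the following property. For every $\T\in\X_\sigma$ and all large $R$, there is a Borel set $E_s(\T,R)\subset S^1$ of content at most $R^{-\varepsilon}$ such that
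\[ \langle f_{i,t}\rangle_\Gamma=c_{i,t}+O_t(R^{-\varepsilon_t}) \]
for every segment $\Gamma\subset B_{R^2}(0)$ of length $l\ge R^{1/3}$ with normal $u\notin E_s(\T,R)$. The same holds for paths of length $l$ which stay within $R^{-1/4}$ of such a segment, both being parametrised by arc length. All constants are independent of $\T$.
\end{prop}

\begin{proof}
Let $n$ be the largest admissible level with $\lambda^n\le R^{1/4}$. Let $L=\lambda^{\eta n/6}$, with $\eta$ from Proposition \ref{core}. The tiles meeting $B_{2R^2}(0)$ belong to one supertile. Its supertiles of level $n$ which meet this disc lie in $O(1)$ supertiles of level at most $9n$, so they have $n^{O(1)}$ classes. For each class, rotate the exceptional set of Proposition \ref{core} accordingly. Let $E_s(\T,R)$ be a Borel set containing these sets, with the same content as their union.

Choose smooth functions $0\le\varphi_i\le1$, supported in the interior of $T_i$, which equal $1$ at the points of $T_i$ of distance at least $1/L$ from the boundary, and whose derivatives of order $j$ are $O(L^j)$. Let $f$ arise from $f_{i,t}$ by using copies of $\varphi_i$ in place of the indicator functions of the tiles. Fix a smooth probability density $\chi$ supported in $[-1,1]$, and put $\tilde f(x)=\int f(x+Lyu)\chi(y)\,dy$.

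A single tile $T$ contributes $\psi(x_T\cdot u-p)$ to the integral of $f-\tilde f$ over the line $x\cdot u=p$. Here $\psi$ depends only on $u$ and the class of $T$. It has integral $0$, support in $[-O(L),O(L)]$ and $C^3$-norm $O(L^3)$. By Proposition \ref{core}, a supertile of level $n$ contributes at most $n^{O(1)}L^5\lambda^{(1-\eta)n}$. There are $O(l\lambda^{-n})$ such supertiles near the segment $\Gamma$. The $O(1)$ supertiles near its ends contribute $O(\lambda^n)$ to the integral over $\Gamma$. Hence
\[ |\langle f-\tilde f\rangle_\Gamma|\lesssim n^{O(1)}/L+\lambda^n/l . \]

Next, $\langle\tilde f\rangle_\Gamma=\int f\omega$ for a probability density $\omega$ supported in an $l\times2L$ rectangle. Away from the two short sides, $|\nabla\omega|\lesssim1/(lL^2)$. Cover the rectangle by supertiles of level $b=\lfloor\frac12\log L\rfloor$. Those meeting the short sides carry mass $O(\lambda^b/l)$. On each of the others, replace $\omega$ by its mean. Lemma \ref{basic} gives
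\[ \langle\tilde f\rangle_\Gamma=c_{i,t}+O_t\big(\lambda^b/l+L^{-1/2}+L^{-\beta}+\varrho_t^{\,b}\big). \]
Passing from the segment to a nearby path changes the mean of $f$ by $O(LR^{-1/4})$. All these errors are bounded by negative powers of $R$.

Finally, let $g$ be the sum of the smoothed functions $f_{1,0},\dots,f_{m,0}$. Then $|f_{i,t}-f|\le1-g$. By the case $t=0$ of the above, $\langle1-g\rangle_\Gamma$ is bounded by a negative power of $R$ as well.
\end{proof}

\begin{thm} \label{rays}
Let $\sigma$ be primitive and pinwheel-like, and let $\T\in\X_\sigma$. There is a set $E\subset S^1$ of Hausdorff dimension zero such that $\T$ has statistical circular symmetry along every ray with normal $u\notin E$. More precisely, the initial segment $\Gamma_l$ of length $l$ satisfies
\[ \langle f_{i,t}\rangle_{\Gamma_l}=c_{i,t}+O(l^{-\delta}), \]
where $\delta>0$ depends on $\T$, $u$ and $t$, but not on the starting point.
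\end{thm}

\begin{proof}
The contents of the sets $E_s(\T,2^j)$ are summable over $j$. So $E_s=\limsup_jE_s(\T,2^j)$ has content zero, and thus dimension at most $s$. Let $E$ be the intersection of the $E_s$ over $s=\frac12,\frac13,\dots$. If $u\notin E$, there is $s$ with $u\notin E_s(\T,2^j)$ for all large $j$. Apply Proposition \ref{segment} with $R=2^j\le l<2^{j+1}$.
\end{proof}

For curves there are no exceptions at all. Note that $\X_\sigma$ is invariant under translations and rotations, so uniformity in $\T$ includes uniformity in the position of the curve.

\begin{thm} \label{curves}
Let $\sigma$ be primitive and pinwheel-like. Let $\Gamma$ be a compact regular $C^2$ curve, and let $\mu_\Gamma$ be the distribution of its unit normal under normalised arc length. If $\mu_\Gamma$ vanishes on all Borel sets of Hausdorff dimension zero, then
\[ \sup_{\T\in\X_\sigma}\big|\langle f_{i,t}\rangle_{R\Gamma}-c_{i,t}\big|\to0\qquad(R\to\infty). \]
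If the curvature of $\Gamma$ vanishes nowhere, in particular for a circle, the left side is $O(R^{-\delta})$, where $\delta>0$ depends only on $\sigma$ and $t$.
\end{thm}

\begin{proof}
Up to $O(R^{-2/3})$, the mean along $R\Gamma$ is the average of the means along its subarcs of length $R^{1/3}$. Each subarc stays within $O(R^{-1/3})$ of its initial tangent. By Proposition \ref{segment}, for every $s$,
\[ \big|\langle f_{i,t}\rangle_{R\Gamma}-c_{i,t}\big|\le2\mu_\Gamma\big(E_s(\T,R)\big)+O\big(R^{-\varepsilon_t}+R^{-2/3}\big). \]
If the curvature vanishes nowhere, $\mu_\Gamma$ has bounded density. Then $\mu_\Gamma(E)\lesssim|E|_{1/2}$, and the second claim follows.

For the first claim, suppose that the error exceeds $2\delta>0$ along a sequence $(\T_j,R_j)$ with $R_j\ge2^j$. For every $s$, the set $\limsup_jE_s(\T_j,R_j)$ has dimension at most $s$ and $\mu_\Gamma$-measure at least $\delta$. The limit superior of these sets along $s=\frac12,\frac13,\dots$ has dimension zero and measure at least $\delta$. This is a contradiction.
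\end{proof}

It remains to show that `dimension zero' cannot be replaced by `countable' in Theorem \ref{rays}.

\begin{thm} \label{sharp}
There is a pinwheel tiling in which statistical circular symmetry fails along the rays from the origin in a dense $G_\delta$ set of directions.
\end{thm}

\begin{proof}
Let $T_0$ be the triangle with vertices $(0,0),(2,0),(2,1)$. Use the second system of coordinates $(X,Y)=(2x+y,x-2y)$. In it, $T_0$ has vertices $(0,0),(4,2),(5,0)$, and the pinwheel rule cuts $T_0$ into the five triangles
\begin{gather*}
(0,0)(2,0)(2,1),\qquad(2,1)(4,1)(4,0),\\
(4,2)(4,0)(5,0),\qquad(4,0)(2,0)(2,1),\qquad(2,1)(4,1)(4,2).
\end{gather*}
The last three are mapped onto $T_0$ by the similarities
\[ g_1(x,y)=(2-Y,X-4),\quad g_2(x,y)=(4-X,Y),\quad g_3(x,y)=(X-2,Y-1). \]
Let $\ell$ be the line $Y=1$, oriented by decreasing $X$. Its part $2\le X\le4$ is a common side of two of the five triangles. A \emph{descendant} of $\ell$ is its image under a similarity which maps a triangle of any generation inside $g_1^{-1}T_0$ onto $T_0$.

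We claim that every oriented line meeting $T_0$ is a limit of descendants of arbitrarily high generation. Indeed, in the coordinates $(x,y)$,
\[ \big(\tfrac{243}{125},\tfrac{59}{125}\big)\overset{g_1}{\longmapsto}\big(1,\tfrac9{25}\big)\overset{g_2}{\longmapsto}\big(\tfrac{41}{25},\tfrac7{25}\big)\overset{g_3}{\longmapsto}\big(\tfrac{39}{25},\tfrac2{25}\big)\overset{g_3}{\longmapsto}z:=\big(\tfrac65,\tfrac25\big). \]
The first point lies on $\ell$, and $g_2$ fixes $z$. The linear part of $g_2$ is multiplication by $-2+\ii$, whose argument is not in $\pi\mathbb Q$. So all oriented lines through $z$ are limits of descendants.

Now let a point $z'\in T_0$ and a direction $v$ be given. Choose a triangle of high generation away from $z$, so that all its points are seen from $z$ in almost the same direction. As the orientations are dense, it contains a triangle whose similarity $g$ onto $T_0$ turns this direction almost into $v$. Then $g$ maps the line from $z$ through $g^{-1}z'$ to a line through $z'$ with direction close to $v$. This proves the claim.

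Let $S$ be a supertile with $0$ in its interior, let $J$ be an open arc of directions, and let $\delta>0$ be a small constant. By the claim, $S$ extends to a supertile $S'$ of arbitrarily high level with two properties. The copy of $\ell$ in $S'$ has its direction in $J$ and passes within $\delta$ of the origin. Moreover, the origin lies in the part $4\le X\le5$ of $S'$.

Consider the segment which starts at $0$ and runs parallel to this line until $X=2$. At least two thirds of it run within distance $\delta$ of a straight row of tile sides. The tiles having a side in this row fall into at most $12$ classes, given by three choices of the side, two chiralities and two half-planes. If the segment lies exactly on the row, tilt it slightly. Since $\delta$ is small, more than half of the segment then lies in the interiors of tiles of at most $12$ classes.

Repeat this construction for a sequence of arcs in which every arc of a countable base of $S^1$ occurs infinitely often. After step $j$, enlarge the supertile so that it covers $B_j(0)$. The union of these supertiles is a pinwheel tiling.

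Let $G_j$ be the set of directions $v$ such that, for some $l>j$, more than half of the segment $[0,lv]$ lies in the interiors of tiles of at most $12$ classes. This set is open, and it is dense by construction. By Baire's theorem, $\bigcap_jG_j$ is a dense $G_\delta$. In each of its directions, there are arbitrarily long initial segments on which one orientation has proportion at least $1/24$. This excludes uniform distribution.
\end{proof}

\section{Remarks}

Integrating Theorem \ref{curves} over the radius of a circle returns statistical circular symmetry in discs. It also gives uniform distribution, with respect to area, in all annuli of large radius, however thin they are.

The tiles along a path are weighted by the length of the path inside them. Counting each tile once would favour the orientations in which a tile is wide across the path.

No attempt has been made to optimise the exponents $\delta$. The proofs do not identify the exceptional directions of a given tiling. They are also confined to the plane, since they use that a supertile of level $n$ shows only polynomially many orientations.

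\end{document}
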